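# A short proof of the likelihood ratio limit theorems for boundary points with singular information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekvall, Hössjer, Bottai and Albin (2026) prove two limit theorems for likelihood ratios with a boundary parameter and an unidentifiable nuisance parameter. One assumes uniformly nonsingular information, and the other allows singular information. We prove both at full strength with one short argument, which reduces them to the case of a nonrandom score and zero remainder. In that case the nonsingular theorem is a triangle inequality and the singular theorem is an interchange of two suprema. The proof needs no rate of convergence for the maximizers, no projections and no excision of the singular set.

## 1. The theorems

We follow the setting and the numbering of assumptions in [EHBA]. Random objects need not be measurable. The symbols $o_P$ and $O_P$ refer to outer probability $P^*$, and $\rightsquigarrow$ denotes weak convergence.

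Let $\ell_n(\xi,t)$ be a random real function of $t\in\mathcal T$ and $\xi\in\Xi(t)\subseteq\mathbb R^p$, where $\xi_0\in\Xi(t)$ for all $t$. The likelihood ratio process is
$$X_n(t)=\sup_{\xi\in\Xi(t)}2\{\ell_n(\xi,t)-\ell_n(\xi_0,t)\}.$$
Each $X_n(t)$ is taken to be finite, so that approximate maximizers exist. Assumption 3 below and the proofs in [EHBA] presuppose this.

Let $I(t)=A(t)A(t)^\top$ be a nonrandom information matrix, and let $T\subseteq\mathcal T$ be the set on which it is nonsingular. Write $F^p$ for the space of bounded maps $T\to\mathbb R^p$ with norm $\|z\|=\sup_{t\in T}|z(t)|$, and put $F=F^1$.

For $t\in T$, the local parameter $\delta=\sqrt n\,A(t)^\top(\xi-\xi_0)$ ranges over
$$\Delta_n(t)=A(t)^\top C_n(t),\qquad\text{where } C_n(t)=\sqrt n\,(\Xi(t)-\xi_0).$$
The standardized score $Z_n$ and the remainder $R_n$ satisfy
$$L_n(\delta,t):=2\{\ell_n(\xi,t)-\ell_n(\xi_0,t)\}=2\delta^\top Z_n(t)-|\delta|^2+2|\delta|^2R_n(\xi,t).\tag{1}$$
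Put
$$w_n(c)=\sup\{2|R_n(\xi,t)|:\ t\in T,\ \xi\in\Xi(t),\ |\delta|\le c\sqrt n\}.$$
For sets $S,S'\subseteq\mathbb R^p$, let $d_N(S,S')$ be the least $b\ge0$ such that every point of either set with norm at most $N$ has distance at most $b$ from the other set.

The assumptions are as follows.

- **1.** Each $X_n$ is bounded in $t$.
- **2.** For all $\eta>0$, $\ \lim_{c\downarrow0}\limsup_n P^*\big(\sup_t\sup_{\xi\in\Xi(t),\,|\xi-\xi_0|\le c}|R_n(\xi,t)|>\eta\big)=0$.
- **2★.** For all $\eta>0$, $\ \lim_{c\downarrow0}\limsup_n P^*(w_n(c)>\eta)=0$.
- **3.** If $\hat\xi_n(t)$ maximizes $\ell_n(\cdot,t)$ up to an $O_P(1)$ error not depending on $t$, then $\sup_t|\hat\xi_n(t)-\xi_0|=o_P(1)$.
- **4.** The eigenvalues of all the $I(t)$ lie in one interval $[\underline\kappa,\bar\kappa]\subset(0,\infty)$. In particular, $T=\mathcal T$.
- **4★.** For each $\epsilon>0$, the eigenvalues of $I(t)$ on $\mathcal T_\epsilon=\{t:\operatorname{dist}(t,\mathcal T\setminus T)\ge\epsilon\}$ lie in $[\underline\kappa_\epsilon,\bar\kappa]\subset(0,\infty)$, with $\bar\kappa$ independent of $\epsilon$.
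- **5.** $Z_n\rightsquigarrow Z$ in $F^p$, with $Z$ tight and Borel measurable. (This is called 5★ in [EHBA] when $T\ne\mathcal T$.)
- **6.** Each $\Xi(t)$ is closed.
- **7.** There are closed cones $C(t)$ such that, for every $N$, $\ \sup_t d_N\big(s^{-1}(\Xi(t)-\xi_0),C(t)\big)\to0$ as $s\downarrow0$.
- **8.** $\mathcal T$ is a metric space in which $T$ is open and dense.
- **9.** For each $t$, the sets $s^{-1}(\Xi(t)-\xi_0)$ increase as $s>0$ decreases.

In [EHBA], Assumption 7 is stated equivalently in terms of $\sum_N2^{-N}\min(d_N,1)$.

With $\Delta(t)=A(t)^\top C(t)$, the limit process is
$$X(t)=\sup_{\delta\in\Delta(t)}\{2\delta^\top Z(t)-|\delta|^2\},\qquad t\in T.$$

**Theorem A** (nonsingular information; [EHBA, Theorem 3.1]). *Under Assumptions 1–7, $X$ is a Borel measurable element of $F$, and $X_n\rightsquigarrow X$ in $F$.*

**Theorem B** (singular information; [EHBA, Theorem 3.12]). *Under Assumptions 2★, 3, 4★ and 5–9,*
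$$\sup_{t\in T}X_n(t)\rightsquigarrow\sup_{t\in T}X(t).$$

The sets $\Xi(t)$ and $C(t)$ need not be convex. The process $Z$ need not be Gaussian or centered, so local alternatives are included.

## 2. Previous work and what is new

Without the parameter $t$, the theory goes back to Chernoff [Ch], Self and Liang [SL] and Geyer [Ge]. Andrews [An] allows an unidentifiable nuisance parameter when the information is uniformly nonsingular. Cox [Co] simplifies the passage from the parameter set to its cone by means of a generalized argmax theorem. That theorem takes the rate of convergence as an input and concerns a single maximization, rather than a family indexed by $t$.

For i.i.d. likelihoods, Gassiat [Ga] and Liu and Shao [LS] treat loss of identifiability through normalized scores. Zhang and Volgushev [ZV, Theorem 2.4] simplify that theory for star-shaped families of densities. These results do not cover the general objective functions of Theorems A and B.

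To my knowledge, the only previous proofs in this generality are those of [EHBA]. They use two parallel chains of lemmas, nine in all. Theorem B also requires an exhaustion of $T$ by the sets $\mathcal T_\epsilon$.

The contribution here is a single reduction, the Transfer Lemma of Section 3, which gives both theorems and removes most of those steps.

| Step in [EHBA] | Here |
|---|---|
| Uniform $\sqrt n$-rate for maximizers (Lemmas 3.4, A.2) | Not needed |
| Removal of the remainder using that rate (Lemmas 3.5, A.3) | The sandwich (4) |
| Comparison of projections (Lemmas 3.6, A.1, A.4) | A triangle inequality for A; not needed for B |
| Exhaustion of $T$ by $\mathcal T_\epsilon$ | Not needed, since $\sup_n\sup_t=\sup_t\sup_n$ |
| Continuity of the limit map (Lemmas 3.7, A.5) | The bound (3), used once for all the sets |

The argument also proves Theorem B under fewer hypotheses and extends it to composite null hypotheses (Section 4).

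Several ingredients are borrowed. Bracketing a likelihood between two quadratics is a known device, developed systematically by Spokoiny [Sp]. Step 2 below is an elementary instance of the idea behind the extended continuous mapping theorem [VW, Theorem 1.11.1], and we prove it directly. A bound like (3) appears in [EHBA] for the limit cones.

We use only three results without proof [V, Lemma 18.9, Theorems 18.10 and 18.11]. Suppose that $Y_n\rightsquigarrow Y$ in a metric space, with $Y$ Borel measurable.

- *Portmanteau:* $\limsup_nP^*(Y_n\in K)\le P(Y\in K)$ for every closed $K$.
- *Continuous mapping:* $h(Y_n)\rightsquigarrow h(Y)$ for every continuous $h$.
- *Slutsky:* if $\operatorname{dist}(Y_n',Y_n)=o_P(1)$, then $Y_n'\rightsquigarrow Y$.

## 3. The proof

### The quadratic problem

For $0\in S\subseteq\mathbb R^p$, put
$$q(\delta,v)=2\delta^\top v-|\delta|^2=|v|^2-|v-\delta|^2,\qquad g_S(v)=\sup_{\delta\in S}q(\delta,v).$$
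Since $q(0,v)=0$, we have $0\le g_S(v)\le|v|^2$, and
$$\text{the supremum may be restricted to }|\delta-v|\le|v|,\text{ and hence to }|\delta|\le2|v|.\tag{2}$$
As $q(\delta,v)-q(\delta,v')=2\delta^\top(v-v')$, it follows that
$$|g_S(v)-g_S(v')|\le4M|v-v'|\qquad\text{whenever }|v|,|v'|\le M.\tag{3}$$

Define $G_n,G:F^p\to F$ by
$$G_nz(t)=g_{\Delta_n(t)}(z(t)),\qquad Gz(t)=g_{\Delta(t)}(z(t)).$$
By (3), all these maps are $4M$-Lipschitz on the ball of radius $M$. In particular, $X=GZ$ is a Borel measurable element of $F$. Note that $G_nz$ is what $X_n$ would be with nonrandom score $z$ and zero remainder.

### Reduction to the quadratic problem

We need consistency only in the following form.

**(C)** There are $\hat\delta_n(t)\in\Delta_n(t)$, $t\in T$, with $L_n(\hat\delta_n(t),t)\ge X_n(t)-1/n$ and $\|\hat\delta_n\|=o_P(\sqrt n)$.

**Transfer Lemma.** *Assume 2★ and (C), and let $Z_n\rightsquigarrow Z$ in $F^p$ with $Z$ Borel measurable. Let $\Phi$ be a 1-Lipschitz map from $F$ to a normed space. If*
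$$\Phi(G_nz)\to\Phi(Gz)\qquad\text{for each fixed }z\in F^p,$$
*then $\Phi(X_n)=\Phi(GZ_n)+o_P(1)$, and $\Phi(X_n)\rightsquigarrow\Phi(GZ)$.*

The proof shows that $X_n\in F$ outside an event of vanishing outer probability. The value assigned to $\Phi(X_n)$ on that event is immaterial.

**Proof.** *Step 1: the remainder only rescales the score.* By the portmanteau theorem, $\|Z_n\|=O_P(1)$. Hence
$$r_n:=\max(\|\hat\delta_n\|,\,2\|Z_n\|)=o_P(\sqrt n).$$
Put $\varepsilon_n=w_n(r_n/\sqrt n)$. For all $c,\eta>0$,
$$P^*(\varepsilon_n>\eta)\le P^*(r_n>c\sqrt n)+P^*(w_n(c)>\eta),$$
so $\varepsilon_n=o_P(1)$ by 2★.

Work on the event $\varepsilon_n\le1/2$. For $\delta\in\Delta_n(t)$ with $|\delta|\le r_n$, equation (1) gives
$$(1+\varepsilon_n)\,q\Big(\delta,\frac{Z_n(t)}{1+\varepsilon_n}\Big)\le L_n(\delta,t)\le(1-\varepsilon_n)\,q\Big(\delta,\frac{Z_n(t)}{1-\varepsilon_n}\Big).$$
In the left inequality, take the supremum over $\delta$. By (2), the restriction $|\delta|\le r_n$ loses nothing on the left side. In the right inequality, take $\delta=\hat\delta_n(t)$. Since $G_n\ge0$, the outer factors can then be dropped, giving
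$$G_n\Big(\frac{Z_n}{1+\varepsilon_n}\Big)\ \le\ X_n\ \le\ G_n\Big(\frac{Z_n}{1-\varepsilon_n}\Big)+\frac1n\qquad\text{on }T.\tag{4}$$
Both rescaled scores have norm at most $2\|Z_n\|$ and lie within $2\varepsilon_n\|Z_n\|$ of $Z_n$. Thus (3) gives
$$\|X_n-G_nZ_n\|\le16\,\varepsilon_n\|Z_n\|^2+1/n=o_P(1).$$

*Step 2: fixed scores suffice.* Put
$$e_m(z)=\sup_{n\ge m}\|\Phi(G_nz)-\Phi(Gz)\|\le\|z\|^2.$$
Each $e_m$ is $8M$-Lipschitz on the ball of radius $M$, so the set $\{e_m\ge\eta\}$ is closed. By the portmanteau theorem, for every $m$ and every $\eta>0$,
$$\limsup_nP^*\big(\|\Phi(G_nZ_n)-\Phi(GZ_n)\|\ge\eta\big)\le\limsup_nP^*(e_m(Z_n)\ge\eta)\le P(e_m(Z)\ge\eta).$$
By hypothesis $e_m\downarrow0$ pointwise, so the right side tends to zero as $m\to\infty$.

The two steps give $\Phi(X_n)=\Phi(GZ_n)+o_P(1)$. The continuous mapping theorem and Slutsky's lemma finish the proof. ∎

### Deduction of the two theorems

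Condition (C) holds in both theorems. Indeed, the eigenvalues of $I(t)$ are at most $\bar\kappa$ throughout $T$; in Theorem B this is because $T$ is open, so that $T=\bigcup_\epsilon\mathcal T_\epsilon$. Choose $\hat\xi_n(t)$ maximizing $2\ell_n(\cdot,t)$ to within $1/n$. By Assumption 3, the corresponding local parameter satisfies
$$\|\hat\delta_n\|\le\sqrt{n\bar\kappa}\,\|\hat\xi_n-\xi_0\|=o_P(\sqrt n).$$

**Proof of Theorem A.** Since $|\delta|\le c\sqrt n$ implies $|\xi-\xi_0|\le c/\sqrt{\underline\kappa}$, Assumption 2 gives 2★.

Fix $z\in F^p$, put $M=\|z\|$, and choose $N>2M/\sqrt{\underline\kappa}$. By Assumption 7,
$$b_n:=\sqrt{\bar\kappa}\,\sup_td_N(C_n(t),C(t))\to0.$$
Fix $t$, write $v=z(t)$, and let $S,S'$ be $\Delta_n(t),\Delta(t)$ in either order. If $\delta=A(t)^\top y\in S$ and $|\delta-v|\le|v|$, then $|y|\le N$, so $\operatorname{dist}(\delta,S')\le b_n$. Hence
$$g_{S'}(v)=|v|^2-\operatorname{dist}(v,S')^2\ge|v|^2-(|v-\delta|+b_n)^2\ge q(\delta,v)-2Mb_n-b_n^2.$$
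Take the supremum over such $\delta$, using (2). By symmetry,
$$\|G_nz-Gz\|\le2Mb_n+b_n^2\to0.$$
Apply the lemma with $\Phi$ the identity. ∎

**Proof of Theorem B.** By Assumption 9, the sets $C_n(t)$ increase with $n$. By Assumption 7, every point of $C(t)$ is a limit of points of these sets. Conversely, a point of $C_m(t)$ lies in all later $C_n(t)$, so by Assumption 7 it has distance zero from $C(t)$. Thus
$$C(t)=\overline{\textstyle\bigcup_nC_n(t)}.\tag{5}$$

Fix $z\in F^p$. Since $y\mapsto q(A(t)^\top y,z(t))$ is continuous, (5) gives $G_nz(t)\uparrow Gz(t)$ for each $t\in T$. Therefore
$$\lim_n\,\sup_{t\in T}G_nz(t)=\sup_n\,\sup_{t\in T}G_nz(t)=\sup_{t\in T}\,\sup_nG_nz(t)=\sup_{t\in T}Gz(t).$$
Apply the lemma with $\Phi(f)=\sup_Tf$. ∎

## 4. By-products

This section is not needed for Theorems A and B.

**Corollary.** *Assume 2★, 9 and (C), and let $Z_n\rightsquigarrow Z$ in $F^p$ with $Z$ Borel measurable. Define $C(t)$ by (5). Then*
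$$\sup_TX_n=\sup_TGZ_n+o_P(1)\rightsquigarrow\sup_TX.$$
*Suppose also that sets $\Xi^0(t)$, with $\xi_0\in\Xi^0(t)\subseteq\Xi(t)$, satisfy 9 and (C). Let $X_n^0$ and $X^0$ be the corresponding processes. Then*
$$\sup_TX_n-\sup_TX_n^0\rightsquigarrow\sup_TX-\sup_TX^0.$$

**Proof.** The first claim is the proof of Theorem B from (5) onward. The smaller sets inherit 2★, so the first claim applies to them too, with the same $Z_n$. Subtract the two expansions, and apply the continuous mapping theorem and Slutsky's lemma. ∎

So once consistency is expressed as (C), the singular theorem needs no topology on $\mathcal T$, no eigenvalue bounds, no closedness of $\Xi(t)$, no uniform cone approximation and no tightness of $Z$. Condition (C) is also the form in which consistency enters [EHBA, Lemmas A.2 and A.3]. The composite-null theorem of [EHBA], their Theorem 3.9, assumes uniformly nonsingular information.

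**Example: Theorem B cannot be strengthened to convergence in $F$.** Take
$$\mathcal T=[0,1],\quad \xi_0=0,\quad \Xi(t)=\{(x,y):y\ge x^2\},\quad A(t)=\operatorname{diag}(t,1),$$
and
$$2\ell_n((x,y),t)=1-(1-\sqrt n\,tx)^2-ny^2.$$
Then $T=(0,1]$, $Z_n\equiv(1,0)$, $R_n=0$ and $C(t)=\{y\ge0\}$. Approximate maximizers satisfy $nx^4\le ny^2=O_P(1)$ uniformly in $t$, which gives Assumption 3. The other hypotheses of Theorem B are immediate.

Here $X\equiv1$. For each fixed $n$, however,
$$0\le X_n(t)\le\sup_x(2\sqrt n\,t|x|-nx^4)\to0\qquad\text{as }t\downarrow0.$$
Hence $\|X_n-X\|=1$ for all $n$. This is why the Transfer Lemma asks for convergence only after applying $\Phi$.
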